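\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=3.5cm,bmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The symmetric strong diameter two property without copies of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

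\begin{abstract}
We show that a Banach space with the symmetric strong diameter two property (SSD2P) need not contain $c_0$, which answers a question of Haller, Langemets, Lima, and Nadel. In fact, there is a space with the SSD2P which has cotype $q$ for every $q>2$, so it does not even contain the spaces $\ell_\infty^n$ uniformly. It is a twisted sum of $\ell_2$ and a subspace of $L_1$. A second example has a separable dual and is $\ell_2$-saturated, so it contains neither $c_0$ nor $\ell_1$. Both examples come from a pointwise criterion reminiscent of slicely countably determined points. In the opposite direction, we prove that no subspace of a Banach lattice of finite cotype can be renormed to have the SSD2P.
\end{abstract}

\maketitle

\section{Introduction}

Many classical non-reflexive Banach spaces fail the Radon--Nikod\'ym property in the strongest possible way: all the slices of their unit balls have diameter two. If the same is true of all convex combinations of slices, the space is said to have the \emph{strong diameter two property} (SD2P) \cite{ALN}. This happens in $c_0$ and in $L_1[0,1]$, but for different reasons. In $c_0$, finitely many slices always contain long segments which are parallel to each other, and in $L_1[0,1]$ they need not.

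The behaviour of $c_0$ was isolated in \cite{ANP}, following an argument from \cite{ALN}. A Banach space $X$ has the \emph{symmetric strong diameter two property} (\emph{SSD2P} for short) if, for all slices $S_1,\dots,S_m$ of $B_X$ and every $\varepsilon>0$, there are $x_i\in S_i$ and $y\in B_X$ such that
\[
\|y\|>1-\varepsilon \qquad\text{and}\qquad x_i\pm y\in S_i \quad (i=1,\dots,m).
\]
R.~Haller, J.~Langemets, V.~Lima, and R.~Nadel studied this property systematically in \cite{HLLN}. Their examples include the infinite-dimensional $L_1$-preduals and uniform algebras, and the almost square spaces. Recall that $X$ is \emph{almost square} if, for all $x_1,\dots,x_m\in S_X$ and $\varepsilon>0$, there is $y\in S_X$ with $\|x_i\pm y\|\leq 1+\varepsilon$ for every $i$. Almost square spaces contain $c_0$ \cite{ALL}, and every space containing $c_0$ has an equivalent almost square norm \cite{BLR-asq}, hence an equivalent norm with the SSD2P. This led to the following question in \cite{HLLN}:
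\begin{center}
\emph{Does every Banach space with the SSD2P contain an isomorphic copy of $c_0$?}
\end{center}
A positive answer would characterize the spaces containing $c_0$ in terms of slices. As far as we know, the question has remained open, and no space with the SSD2P was known to have finite cotype. For recent work on the isomorphic side of weaker diameter two properties, see \cite{LR}.

Our purpose is to answer the question in the negative, even in its local form. The approach has a parallel in the work of J.~Langemets, M.~L\~oo, M.~Mart\'in, and A.~Rueda Zoca on slicely countably determined points \cite{LLMR}, which localizes a notion from \cite{AKMMS}. There, a property of all the slices of a convex set is replaced by a property of a single point: the point can be recovered by averaging a selection from a countable family of sets. The points with this property form a convex set, so only a generating set has to be examined \cite[Lemmas~2.6 and~2.8]{LLMR}. Our criterion has a similar form and involves the sets of midpoints of segments in countably many prescribed directions.

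The paper is organized as follows. In Section~\ref{sec:split} we introduce splitting points and show that one bounded set of such points suffices to renorm the whole space with the SSD2P (Theorem~\ref{thm:renorming}).

Section~\ref{sec:twisted} contains the main example. It is a space $X$ with the SSD2P having a subspace $Y$ isomorphic to $\ell_2$ such that $X/Y$ embeds into $L_1[0,1]$. Consequently, $X$ has cotype $q$ for every $q>2$ (Theorem~\ref{thm:cotype}).

In Section~\ref{sec:interpolation} we construct a space with the SSD2P which has a separable dual and is $\ell_2$-saturated (Theorem~\ref{thm:asplund}).

Section~\ref{sec:lattices} shows that the twisting in the main example is unavoidable: a subspace of a Banach lattice of finite cotype never has an equivalent norm with the SSD2P (Theorem~\ref{thm:lattice}). Some consequences, and two questions which we do not settle, are collected in Section~\ref{sec:applications}.

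Let us finally fix the notation. All Banach spaces are real. We write $B_X$, $S_X$, and $X^*$ for the closed unit ball, the unit sphere, and the dual of $X$. A \emph{slice} of $B_X$ is a set
\[
S(B_X,f,\alpha)=\{x\in B_X\colon f(x)>1-\alpha\}\qquad (f\in S_{X^*},\ \alpha>0).
\]
A space is \emph{$\ell_2$-saturated} if each of its infinite-dimensional closed subspaces contains an isomorphic copy of $\ell_2$. We refer to \cite{LT} for type, cotype, and Banach lattices.

\section{Splitting points}\label{sec:split}

We first define splitting points and list their permanence properties. Then we use them to build equivalent norms.

\subsection{Definition and first properties}
A point $x\in B_X$ is an \emph{SCD point} of $B_X$ if there are slices $S_n$ ($n\in\N$) of $B_X$ such that $x\in\overline{\conv}(\{u_n\colon n\in\N\})$ for every choice of $u_n\in S_n$ \cite[Proposition~2.3 and Definition~2.5]{LLMR}. For $y\in X$, consider the closed convex set
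\[
M(y)=\{u\in X\colon u\pm y\in B_X\}.
\]
If $M(y)$ meets all these slices $S_n$, then $x\in M(y)$. Thus a direction which works for countably many slices also works for a point, and directions which work for points are what produces $c_0$ in an almost square space. The SSD2P only deals with finitely many slices at a time. To exploit this difference, we recover a point by averaging elements taken from many \emph{different} sets $M(y_n)$.

Throughout this section, $X$ is a Banach space, $I$ is the disjoint union of non-empty finite sets $I_1,I_2,\dots$, and $(y_n,y_n^*)_{n\in I}$ is a biorthogonal system in $X\times X^*$ with $\sup_n\|y_n^*\|<\infty$. We put
\[
N=\bigcap_{n\in I}\ker y_n^*,\qquad Q=\{x\in X\colon |y_n^*(x)|\leq 1 \text{ for every } n\in I\}.
\]

\begin{definition}\label{def:split}
Let $C\subseteq X$ be convex. A point $x\in C$ is a \emph{splitting point} of $C$ if there are $k_0\in\N$ and vectors $t_n\in N$, for $n\in\bigcup_{k\geq k_0}I_k$, such that $x+t_n\pm y_n\in C$ for all these $n$ and
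\[
\frac{1}{|I_k|}\sum_{n\in I_k}t_n\longrightarrow 0\quad\text{weakly as } k\to\infty.
\]
We write $\Split(C)$ for the set of splitting points of $C$.
\end{definition}

The next lemma plays the role of \cite[Lemma~2.6]{LLMR}.

\begin{lemma}\label{lemma:properties}
Let $C,C'\subseteq X$ be convex.
\begin{enumerate}
\item[(a)] $\Split(C)$ is convex, and it is symmetric if $C$ is.
\item[(b)] $\Split(C)+C'\subseteq\Split(C+C')$.
\item[(c)] If $x\in\Split(C)\cap Q$ and $y_n^*(x)=0$ for all but finitely many $n$, then $x\in\Split(C\cap Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the corresponding convex combinations, or the opposites, of the vectors $t_n$. For (b), the vectors $t_n$ which work for $x$ also work for $x+x'$ whenever $x'\in C'$. For (c), increase $k_0$ so that $y_n^*(x)=0$ for $n\in\bigcup_{k\geq k_0}I_k$. For such $n$, the value $y_m^*(x+t_n\pm y_n)$ equals $y_m^*(x)$ if $m\neq n$ and $\pm1$ if $m=n$. Hence $x+t_n\pm y_n\in Q$.
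\end{proof}

\subsection{Splitting points of the unit ball}
Adding a ball to a set with large slices is a familiar way of producing a norm with large slices; see \cite{BLR-big} for related renormings. Here we also cut by $Q$, which makes the diameter exactly two.

\begin{theorem}\label{thm:renorming}
Let $X_0$ be a dense subspace of $X$ such that, for each $x\in X_0$, we have $y_n^*(x)=0$ for all but finitely many $n$. Suppose that there is a non-empty bounded set $P\subseteq X_0$ with
\[
P\subseteq\Split\bigl(\conv(P\cup-P)\bigr).
\]
Then $X$ has an equivalent norm with the SSD2P. Moreover, every convex combination of slices of the new unit ball meets the new unit sphere.
\end{theorem}

\begin{proof}
Put $A=\conv(P\cup-P)$ and
\[
C=\bigl(A+(B_X\cap X_0)\bigr)\cap Q.
\]
This set is bounded, convex, and symmetric, and it contains $rB_X\cap X_0$ for some $r>0$. So its closure $B$ is the unit ball of an equivalent norm $|\cdot|$. Applying the three parts of Lemma~\ref{lemma:properties} in turn, we get $\Split(C)=C$.

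Let $S_i=S(B,f_i,\alpha_i)$, $i=1,\dots,m$, be slices, where $|f_i|=1$. Put $\alpha=\min_i\alpha_i$ and choose $x_i\in C$ with $1-f_i(x_i)<\alpha/(2m)$. Let $t_{i,n}$ be the vectors given by Definition~\ref{def:split} for $x_i$, and write $u_{i,n}=x_i+t_{i,n}$. If $k$ is large enough, then $u_{i,n}\pm y_n\in C$ and $y_n^*(u_{i,n})=0$ for all $i$ and all $n\in I_k$, and
\[
\frac1{|I_k|}\sum_{n\in I_k}\ \sum_{i=1}^m\bigl(1-f_i(u_{i,n})\bigr)<\frac{\alpha}{2}.
\]
All the summands are non-negative, so there is $n\in I_k$ with $f_i(u_{i,n})>1-\alpha/2$ for every $i$. It follows that
\[
f_i(u_{i,n}\pm y_n)=2f_i(u_{i,n})-f_i(u_{i,n}\mp y_n)>1-\alpha.
\]
Thus $u_{i,n}$ and $u_{i,n}\pm y_n$ belong to $S_i$. Being half the difference of two points of $C$, the vector $y_n$ is in $C$. Since $B\subseteq Q$ and $y_n^*(y_n)=1$, we obtain $|y_n|=1$. This proves the SSD2P.

Finally, if $\lambda_i\geq0$ and $\sum_i\lambda_i=1$, then $y_n^*$ takes the value $1$ at $\sum_i\lambda_i(u_{i,n}+y_n)\in\sum_i\lambda_iS_i$. Hence this vector has norm one.
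\end{proof}

\section{Splitting points in twisted sums}\label{sec:twisted}

The following is our main result.

\begin{theorem}\label{thm:cotype}
There is a separable Banach space $X$ with the SSD2P which has a subspace $Y$ isomorphic to $\ell_2$ such that $X/Y$ is isomorphic to a subspace of $L_1[0,1]$. The space $X$ has cotype $q$ for every $q>2$. In particular, it does not contain the spaces $\ell_\infty^n$ uniformly, and it does not contain $c_0$.
\end{theorem}

The quotient will be spanned by a tree of probability densities, each of which is split in two independent ways. In $X$, the two splittings of a node $u$ will have averages $u+y$ and $u-y$, where $y\in Y$. The vectors $y$ are orthogonal, so their averages are small; a similar effect is used in \cite[Proposition~3.7]{LLMR}. Trees of products of independent densities go back to Bourgain and Rosenthal \cite{BR}. For background on twisted sums, see \cite{CG,KP}.

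\subsection{A tree of densities}
We define finite sets $V_k$ and integers $L_k,N_k$ recursively. Let $V_0=\{\varnothing\}$ and, for $k\geq1$,
\[
L_k=|V_0|+\dots+|V_{k-1}|,\qquad N_k=\bigl(35\cdot2^kL_k^2\bigr)^3,\qquad V_k=V_{k-1}\times\{-1,1\}\times\{1,\dots,N_k\}.
\]
Write $V_{\leq k}=V_0\cup\dots\cup V_k$ and $V=\bigcup_kV_k$. We identify $w\in V_k$ with a sequence $(\sigma_1,j_1,\dots,\sigma_k,j_k)$, and we denote by $w|i\in V_i$ its initial segment of length $2i$. A real function $f$ on $V$, or on $V_{\leq k}$, is called \emph{harmonic} if
\[
f(v)=\frac1{N_i}\sum_{j=1}^{N_i}f(v,\sigma,j)\qquad(\sigma=\pm1)
\]
for every $v\in V_{i-1}$ such that $V_i$ lies in the domain of $f$.

For $k\geq1$, $v\in V_{k-1}$, and $\sigma=\pm1$, let $\omega_{v,\sigma}$ be uniformly distributed on $\{1,\dots,N_k\}$. We take all these random variables to be independent and defined on $[0,1]$, with Lebesgue measure $\Prob$. Put $\rho_\varnothing=1$ and, for $w=(v,\sigma,j)\in V_k$,
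\[
G_w=\{\omega_{v,\sigma}=j\},\qquad \rho_w=N_k\,\rho_v\,\mathbf 1_{G_w}.
\]
Each $\rho_w$ is a probability density. The measure $\rho_w\Prob$ is $\Prob$ conditioned on the events $G_{w|1},\dots,G_{w|k}$, so the variables not involved in these events remain uniformly distributed under it. Observe that $\rho_v=N_k^{-1}\sum_j\rho_{(v,\sigma,j)}$ for both signs $\sigma$. Let
\[
Z_0=\Span\{\rho_v\colon v\in V\}\subseteq L_1[0,1].
\]
We say that a function is \emph{of level $k$} if it depends only on the variables $\omega_{v,\sigma}$ with $v\in V_{\leq k-1}$. The functions of level $0$ are the constants.

\begin{lemma}\label{lemma:linear}
Let $k\geq1$ and let $e$ be harmonic on $V_{\leq k}$ with $|e|\leq r$. Then there is a function $\chi$ of level $k$ such that $\|\chi\|_\infty\leq5L_kr$ and $\E[\chi\rho_w]=e(w)$ for every $w\in V_{\leq k}$.
\end{lemma}

\begin{proof}
Take
\[
\chi=e(\varnothing)+\sum_{v\in V_{\leq k-1}}\ \sum_{\sigma=\pm1}\bigl(e(v,\sigma,\omega_{v,\sigma})-e(v)\bigr).
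\]
Then $\|\chi\|_\infty\leq r+4L_kr$. Under $\rho_w\Prob$, the summand indexed by $(v,\sigma)$ is almost surely equal to $e(v,\sigma,j)-e(v)$ if $(v,\sigma,j)$ is an initial segment of $w$ for some $j$. Otherwise it has mean zero. So the expectation of $\chi$ telescopes to $e(w)$.
\end{proof}

In particular, the harmonic functions on $V$ are exactly the functions $v\mapsto F(\rho_v)$, where $F$ is a linear functional on $Z_0$. The constant in Lemma~\ref{lemma:linear} depends on $k$. It can be made absolute when large increments are rare.

\begin{lemma}\label{lemma:sparse}
Let $F$ be a linear functional on $Z_0$ and write $f(v)=F(\rho_v)$. Suppose that $|f|\leq1$ and
\[
\sum_j|f(v,\sigma,j)-f(v)|^2\leq1\qquad(v\in V,\ \sigma=\pm1).
\]
Then $|F(z)|\leq2\|z\|_1$ for every $z\in Z_0$.
\end{lemma}

\begin{proof}
It suffices to construct functions $\varphi_k$ of level $k$ such that
\[
\|\varphi_k\|_\infty\leq2-2^{-k}\qquad\text{and}\qquad\E[\varphi_k\rho_w]=f(w)\quad(w\in V_{\leq k}).
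\]
Take $\varphi_0=f(\varnothing)$, and suppose that $\varphi_{k-1}$ has been constructed. Put $\eta=N_k^{-1/3}$ and
\[
H=\{(v,\sigma,j)\in V_k\colon|f(v,\sigma,j)-f(v)|>\eta\}.
\]
By hypothesis $|H|\leq2L_k\eta^{-2}$, so $p:=|H|/N_k\leq2L_k\eta$. Define a function $\psi$ of level $k$ as follows. At a point which belongs to $G_w$ for exactly one $w\in H$, let $\psi=f(w)$. At all other points, let $\psi=\varphi_{k-1}$. Then $\|\psi\|_\infty\leq2-2^{-(k-1)}$.

Fix $w=(v,\sigma,j)\in V_k$. For $w'\in V_k\setminus\{w\}$, the $\rho_w\Prob$-measure of $G_{w'}$ is $0$ or $1/N_k$. Therefore, outside a set of $\rho_w\Prob$-measure at most $p$, we have $\psi=f(w)$ if $w\in H$, and $\psi=\varphi_{k-1}$ if $w\notin H$. Both $|\psi-f(w)|$ and $|\psi-\varphi_{k-1}|$ are bounded by $3$. Moreover, by independence,
\[
\E[\varphi_{k-1}\rho_w]=\E[\varphi_{k-1}\rho_v]=f(v),
\]
and $|f(v)-f(w)|\leq\eta$ if $w\notin H$. In both cases we get
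\[
\bigl|f(w)-\E[\psi\rho_w]\bigr|\leq\eta+3p\leq7L_k\eta.
\]
The function $e(w)=f(w)-\E[\psi\rho_w]$ is harmonic on $V_{\leq k}$, so this bound passes from $V_k$ to $V_{\leq k}$. Lemma~\ref{lemma:linear} gives a function $\chi$ of level $k$ which represents $e$ and satisfies $\|\chi\|_\infty\leq35L_k^2\eta=2^{-k}$. Then $\varphi_k=\psi+\chi$ has the required properties.
\end{proof}

\subsection{The space}
Let $I_k=\{k\}\times\{1,\dots,N_k\}$ and $I=\bigcup_kI_k$. Let $Y_0=c_{00}(I)$, with unit vectors $(y_n)_{n\in I}$, and consider the algebraic direct sum
\[
X_0=Z_0\oplus Y_0.
\]
We denote by $\pi\colon X_0\to Z_0$ the natural projection, and by $y_n^*$ the coordinate functionals of $Y_0$, extended by zero on $Z_0$. For $w=(v,\sigma,j)\in V_k$ we write $y_w=y_{(k,j)}$, and we set $y_\varnothing=0$. Many nodes share the same vector $y_w$, and this is what will produce parallel segments. For $w=(\sigma_1,j_1,\dots,\sigma_k,j_k)$, define
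\begin{equation}\label{eq:u}
u_w=\rho_w+\sum_{i=1}^k\sigma_i\,y_{w|(i-1)}.
\end{equation}
For $v\in V_{k-1}$ and $\sigma=\pm1$, we then have
\begin{equation}\label{eq:mean}
u_{(v,\sigma,j)}-(u_v+\sigma y_v)=\rho_{(v,\sigma,j)}-\rho_v,\qquad\frac1{N_k}\sum_{j=1}^{N_k}u_{(v,\sigma,j)}=u_v+\sigma y_v.
\end{equation}

Let $D$ be the set of linear functionals $F$ on $X_0$ such that
\begin{enumerate}
\item[(D1)] $|F(u_v)|+|F(y_v)|\leq1$ for every $v\in V$;
\item[(D2)] $\sum_{n\in I}|F(y_n)|^2\leq1$;
\item[(D3)] $\sum_j|F(\rho_{(v,\sigma,j)}-\rho_v)|^2\leq1$ for every $v\in V$ and $\sigma=\pm1$.
\end{enumerate}
The vectors $u_v$ and $y_n$ span $X_0$. Hence $D$ is convex, symmetric, and compact for pointwise convergence. Each $y_n^*$ belongs to $D$, because the non-zero vectors $y_{w|i}$, $0\leq i\leq k$, are pairwise different. Consequently,
\[
\|x\|=\max\Bigl\{\|\pi x\|_1,\ \sup_{F\in D}|F(x)|\Bigr\}
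\]
is a norm on $X_0$. Let $X$ be the completion of $X_0$, and let $Y$ be the closure of $Y_0$ in $X$.

\begin{lemma}\label{lemma:hilbert}
For every $y\in Y_0$ we have $\frac12\|y\|_2\leq\|y\|\leq\|y\|_2$.
\end{lemma}

\begin{proof}
The upper estimate follows from (D2). For the lower one, let $c\in B_{\ell_2(I)}$. We look for $F\in2D$ with $F(y_n)=c_n$ for all $n$. We regard $c$ as a functional on $Y_0$ and write $c_v=c(y_v)$. Put
\[
b_k=\frac1{N_k}\sum_{j}|c_{(k,j)}|\leq N_k^{-1/2}\leq2^{-k-1},\qquad m_k=\prod_{i=1}^k\frac1{1-b_i}\in[1,2],\qquad m_0=1.
\]
Define $g\colon V\to\R$ by $g(\varnothing)=0$ and
\[
g(v,\sigma,j)=\bigl(g(v)+\sigma c_v\bigr)\frac{1-|c_{(k,j)}|}{1-b_k}\qquad(v\in V_{k-1}).
\]
The average of $g(v,\sigma,j)$ over $j$ is $g(v)+\sigma c_v$. By \eqref{eq:u}, the function $v\mapsto g(v)-c(u_v-\rho_v)$ is therefore harmonic, so it defines a linear functional on $Z_0$. Together with $c$, it gives a linear functional $F$ on $X_0$ with $F(u_v)=g(v)$ and $F(y_n)=c_n$.

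We have $|g(w)|+|c_w|\leq m_k$ for $w\in V_k$. Indeed, this is clear for $k=0$, and if it holds at level $k-1$, then
\[
|g(w)|+|c_w|\leq m_k(1-|c_w|)+|c_w|\leq m_k.
\]
Finally, \eqref{eq:mean} gives, for $v\in V_{k-1}$,
\[
F(\rho_{(v,\sigma,j)}-\rho_v)=\frac{g(v)+\sigma c_v}{1-b_k}\,\bigl(b_k-|c_{(k,j)}|\bigr).
\]
The first factor has modulus at most $2$. As $b_k$ is the mean of the numbers $|c_{(k,j)}|$, we have $\sum_j(b_k-|c_{(k,j)}|)^2\leq\sum_jc_{(k,j)}^2\leq1$. Hence $F/2\in D$.
\end{proof}

\begin{lemma}\label{lemma:quotient}
For every $x\in X_0$ we have $\|\pi x\|_1\leq\dist(x,Y)\leq2\|\pi x\|_1$.
\end{lemma}

\begin{proof}
The first inequality holds because $\pi$ is a contraction vanishing on $Y_0$. For the second, let $D'$ be the set of functionals $z\mapsto\E[\varphi\,\pi z]$ on $X_0$ with $\|\varphi\|_\infty\leq1$. Both $D$ and $D'$ are convex, symmetric, and pointwise compact. By the bipolar theorem, the restrictions to $X_0$ of the elements of $B_{X^*}$ form the set $\conv(D\cup D')$.

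Choose $G\in B_{X^*}$ which vanishes on $Y$ and satisfies $G(x)=\dist(x,Y)$. Write $G=\lambda F+(1-\lambda)F'$ on $X_0$, with $F\in D$, $F'\in D'$, and $0\leq\lambda\leq1$. The functional $F'$ vanishes on $Y_0$, and $|F'(x)|\leq\|\pi x\|_1$. If $\lambda>0$, then $F$ vanishes on $Y_0$ too, so $F(\rho_v)=F(u_v)$ for every $v$. By (D1), (D3), and Lemma~\ref{lemma:sparse}, we get $|F(x)|=|F(\pi x)|\leq2\|\pi x\|_1$. In any case, $G(x)\leq2\|\pi x\|_1$.
\end{proof}

\begin{lemma}\label{lemma:treesplit}
The set $P=\{u_v+\sigma y_v\colon v\in V,\ \sigma=\pm1\}$ is contained in $B_X$, and each of its elements is a splitting point of $\conv(P\cup-P)$.
\end{lemma}

\begin{proof}
The first assertion follows from (D1) and $\|\rho_v\|_1=1$. Let $a=u_v+\sigma y_v$ with $v\in V_m$, and let $k>m$. Denote by $R$ the set of all $w\in V_k$ which begin with $(v,\sigma)$. For $n=(k,j)\in I_k$, let $R_n$ be the set of those $w\in R$ whose last entry is $j$. Put
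\[
t_n=\frac1{|R_n|}\sum_{w\in R_n}u_w-a.
\]
Since $y_w=y_n$ for every $w\in R_n$, we have $a+t_n\pm y_n\in\conv(P)$.

By \eqref{eq:mean}, every $u_w$ is the average of the vectors $u_{(w,\sigma',j')}$ over all $\sigma'$ and $j'$, and $a$ is the average of the vectors $u_{(v,\sigma,j')}$ over $j'$. So $a$ is the average of $u_w$ over $w\in R$. The sets $R_n$ partition $R$ and have equal size, whence $\sum_{n\in I_k}t_n=0$.

It remains to see that $t_n\in Z_0$, since all the $y_l^*$ vanish on $Z_0$. Consider the sum in \eqref{eq:u} for $w\in R_n$. Its terms with $i\leq m+1$ do not depend on $w$, and they add up to the $Y_0$-component of $a$. If $i>m+1$, changing the sign of $\sigma_i$ is a bijection of $R_n$ which changes the sign of the $i$-th term. So this term has average zero over $R_n$, and $t_n\in Z_0$.
\end{proof}

We also need a three-space fact about cotype. It is standard (see \cite{CG} for results of this kind), and we recall the short argument.

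\begin{lemma}\label{lemma:threespace}
If $Y$ and $X/Y$ have cotype $2$, then $X$ has cotype $q$ for every $q>2$.
\end{lemma}

\begin{proof}
Let $q_X\in[2,\infty]$ be the infimum of the cotypes of $X$, and suppose that $q_X>2$. By the Maurey--Pisier theorem \cite{MP}, the space $\ell_{q_X}$ (or $c_0$, if $q_X=\infty$) is finitely representable in $X$. So some ultrapower $X_{\mathcal U}$ contains a copy $H$ of it. No infinite-dimensional subspace of $H$ has cotype $2$, whereas $Y_{\mathcal U}$ and $X_{\mathcal U}/Y_{\mathcal U}=(X/Y)_{\mathcal U}$ have cotype $2$. Thus the quotient map is strictly singular on $H$, and $H$ contains a normalized basic sequence $(h_i)$ with $\dist(h_i,Y_{\mathcal U})\to0$. A subsequence of $(h_i)$ is then equivalent to a basic sequence in $Y_{\mathcal U}$. Its closed span has cotype $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
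By Lemma~\ref{lemma:hilbert}, $Y$ is isomorphic to $\ell_2$. By Lemma~\ref{lemma:quotient}, $X/Y$ is isomorphic to the closure of $Z_0$ in $L_1[0,1]$. Both spaces have cotype $2$, so Lemma~\ref{lemma:threespace} applies. The functionals $y_n^*$ have norm at most one, and only finitely many of them are non-zero at any given point of $X_0$. Lemma~\ref{lemma:treesplit} and Theorem~\ref{thm:renorming} now give an equivalent norm on $X$ with the SSD2P. All the other assertions are invariant under renorming.
\end{proof}

\section{Splitting points in interpolation spaces}\label{sec:interpolation}

We now show that $c_0$ and $\ell_1$ can be avoided at the same time.

\begin{theorem}\label{thm:asplund}
There is an $\ell_2$-saturated Banach space with the SSD2P whose dual is separable.
\end{theorem}

We use the interpolation lemma of Davis, Figiel, Johnson, and Pe\l czy\'nski.

\begin{lemma}[{\cite[Lemma~1]{DFJP}}]\label{lemma:DFJP}
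Let $A$ be a bounded, convex, symmetric subset of a Banach space $W$. For $m\in\N$, let $\|\cdot\|_m$ be the Minkowski functional of $2^mA+2^{-m}B_W$. Then
\[
\Delta=\Bigl\{x\in W\colon\|x\|_\Delta:=\Bigl(\sum\nolimits_m\|x\|_m^2\Bigr)^{1/2}<\infty\Bigr\}
\]
is a Banach space, $A\subseteq B_\Delta$, the inclusion $J\colon\Delta\to W$ is continuous, and $J^{**}$ is injective.
\end{lemma}

The idea of obtaining $\ell_2$-saturation by interpolating a sufficiently thin set is due to Neidinger \cite{Nei}; see also \cite{AF}. What we need is a thin set made of splitting points.

We define finite sets $P_n$ and finite-dimensional spaces $E_n$ recursively. Let $P_0=\{0\}$. Given $P_{n-1}\subseteq E_1\oplus\dots\oplus E_{n-1}$, put
\[
E_n=\ell_1(P_{n-1})\oplus_\infty\R.
\]
Denote by $t_{n,p}$ ($p\in P_{n-1}$) the unit vectors of the first summand, and by $y_n$ the unit vector of the second. Then set
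\[
P_n=P_{n-1}\cup\{p+t_{n,p}\pm y_n\colon p\in P_{n-1}\}.
\]
Let $W$ be the $c_0$-sum of the spaces $E_n$, let $P=\bigcup_nP_n$, and let $A=\conv(P\cup-P)$. As $\|t_{n,p}\pm y_n\|=1$, we have $A\subseteq B_W$. We write $x(n)$ for the component of $x\in W$ in $E_n$, and we regard $E_n^*$ as a subspace of $W^*$.

\begin{lemma}\label{lemma:thin}
Let $n_1<\dots<n_r$ and $f_i\in B_{E_{n_i}^*}$. For every $\theta\in\{-1,1\}^r$ there are $g_{i,\theta}\in B_{E_{n_i}^*}$, where $g_{i,\theta}$ depends on $\theta$ only through $\theta_1,\dots,\theta_{i-1}$, such that the functional
\[
F_\theta=\sum_{i=1}^r(\theta_if_i+g_{i,\theta})
\]
satisfies $|F_\theta|\leq1$ on $A$.
\end{lemma}

\begin{proof}
We construct the partial sums $F^{(i)}$ by induction, starting from $F^{(0)}=0$ and keeping $|F^{(i)}|\leq1$ on $P$. Write $n=n_i$ and define $g_{i,\theta}\in E_n^*$ by
\[
g_{i,\theta}(y_n)=0,\qquad g_{i,\theta}(t_{n,p})=-F^{(i-1)}(p)\quad(p\in P_{n-1}).
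\]
It has norm at most one. Let $F^{(i)}=F^{(i-1)}+\theta_if_i+g_{i,\theta}$. For $p\in P_{n-1}$ we have
\[
F^{(i)}(p)=F^{(i-1)}(p),\qquad F^{(i)}(p+t_{n,p}\pm y_n)=\theta_if_i(t_{n,p}\pm y_n).
\]
So $|F^{(i)}|\leq1$ on $P_n$. Every element of $P$ agrees with some element of $P_n$ in its first $n$ components, and $F^{(i)}$ vanishes on the later ones. Hence $|F^{(i)}|\leq1$ on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asplund}]
Let $\Delta$ be given by Lemma~\ref{lemma:DFJP}. Let $X_0=\Span(A)$, and let $X$ be the closure of $X_0$ in $\Delta$. Since $J^{**}$ is injective, $J^*(W^*)$ is norm dense in $\Delta^*$. Thus $\Delta^*$ and $X^*$ are separable. Moreover, a bounded sequence in $X$ is weakly null as soon as it is weakly null in $W$.

Take $I_k=\{k\}$, and let $y_n^*$ be the coordinate functional of $y_n$. These functionals are uniformly bounded on $W$, hence on $X$, and they vanish on all the vectors $t_{l,p}$. If $p\in P_m$ and $n>m$, then $p+t_{n,p}\pm y_n\in P$. In particular, $y_n\in A$ and $t_{n,p}\in2A$. The sequence $(t_{n,p})_{n>m}$ is therefore bounded in $X$ and weakly null in $W$, so it is weakly null in $X$. This shows that $P\subseteq\Split(A)$. By Theorem~\ref{thm:renorming}, $X$ has an equivalent norm with the SSD2P.

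It remains to prove that $X$ is $\ell_2$-saturated. The space $\Delta$ is the diagonal of the $\ell_2$-sum of the spaces $(W,\|\cdot\|_m)$, and each $\|\cdot\|_m$ is equivalent to $\|\cdot\|_W$. The gliding hump argument therefore gives the following fact.
\begin{itemize}
\item[($*$)] A seminormalized sequence in $X$ which tends to zero in the norm of $W$ has a subsequence equivalent to the unit vector basis of $\ell_2$.
\end{itemize}

We claim that $X$ does not contain $c_0$. Suppose that $(z_i)\subseteq X$ is equivalent to the unit vector basis of $c_0$. Choose $K$ with $\|\sum_{i\leq r}\theta_iz_i\|_\Delta<K$ for all $r$ and all signs $\theta_i$, and note that $K$ can be taken to work for every subsequence. By ($*$), $\delta:=\inf_i\|z_i\|_W>0$. The sequence is weakly null in $W$. Passing to a subsequence, we thus find $n_1<n_2<\cdots$ such that
\[
\|z_i(n_i)\|\geq\delta\qquad\text{and}\qquad\sum_{l<i}\|z_l(n_i)\|\leq\frac\delta2\qquad(i\in\N).
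\]
Choose $f_i\in B_{E_{n_i}^*}$ with $f_i(z_i)\geq\delta$. Fix $r$, let $F_\theta$ be given by Lemma~\ref{lemma:thin}, and put $z_\theta=\sum_{l\leq r}\theta_lz_l$. We average over $\theta\in\{-1,1\}^r$. For $l\geq i$, the functional $g_{i,\theta}$ does not depend on $\theta_l$, so $\theta_lg_{i,\theta}(z_l)$ has mean zero. Hence
\[
\E_\theta\,F_\theta(z_\theta)=\sum_{i=1}^rf_i(z_i)+\sum_{i=1}^r\sum_{l<i}\E_\theta\bigl[\theta_lg_{i,\theta}(z_l)\bigr]\geq\frac{r\delta}2.
\]
On the other hand, $z_\theta\in K(2^mA+2^{-m}B_W)$ for every $m$, and $\|F_\theta\|_{W^*}\leq2r$. It follows that
\[
\frac{r\delta}2\leq K\bigl(2^m+2^{1-m}r\bigr)\qquad(r,m\in\N).
\]
Dividing by $r$ and letting first $r\to\infty$ and then $m\to\infty$, we obtain $\delta=0$. This contradiction proves the claim.

Every infinite-dimensional closed subspace of $W$ contains $c_0$. By the claim, $J$ is not an isomorphism on any infinite-dimensional closed subspace of $X$. So each such subspace contains a sequence as in ($*$), and hence a copy of $\ell_2$.
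\end{proof}

\section{The SSD2P in Banach lattices}\label{sec:lattices}

Inside a Banach lattice, the local form of the question has a positive answer.

\begin{theorem}\label{thm:lattice}
Let $X$ be a closed subspace of a Banach lattice of finite cotype. Then no equivalent norm on $X$ has the SSD2P.
\end{theorem}

We use the following known reformulation.

\begin{lemma}[{see \cite{HLLN}}]\label{lemma:open}
Let $X$ have the SSD2P, and let $U_1,\dots,U_m$ be non-empty relatively weakly open subsets of $B_X$. Then there are $x_i\in U_i$ and $y\in X$ with $\|y\|>1/2$ and $x_i\pm y\in U_i$ for every $i$.
\end{lemma}

\begin{proof}
By Bourgain's lemma \cite[Lemma~II.1]{GGMS}, each $U_i$ contains a convex combination of slices $\sum_j\lambda_{ij}S_{ij}$. Apply the SSD2P to all the $S_{ij}$ at once to get $x_{ij}$ and $y$, and put $x_i=\sum_j\lambda_{ij}x_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
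Let $X\subseteq L$, where $L$ is a Banach lattice of finite cotype. Then $L$ is $q$-concave for some $q<\infty$, and it has an equivalent lattice norm $\|\cdot\|$ whose $q$-concavity constant is one \cite[Sections~1.d and~1.f]{LT}. In particular,
\begin{equation}\label{eq:monotone}
\|a\|^q+\|b\|^q\leq\|a+b\|^q\qquad(a,b\in L,\ a,b\geq0).
\end{equation}
Suppose that $B$ is the unit ball of an equivalent norm on $X$ with the SSD2P. Put $M=\sup_{x\in B}\|x\|$, and take $\delta>0$ such that $\|y\|\geq\delta$ for every $y\in X\setminus\frac12B$. Choose $\kappa\in(0,M/2)$, $r\in\N$, and $\eta>0$, in this order, so that
\[
(M-2\kappa)^q+\delta^q>M^q,\qquad\frac{r\kappa}2>M+1,\qquad\eta\leq\min\{\kappa,2^{-r}\}.
\]
Pick $x_0\in B$ with $\|x_0\|>M-\eta$, and a positive $g\in S_{L^*}$ with $g(|x_0|)=\|x_0\|$. Kakutani's representation theorem, applied to the seminorm $g(|\cdot|)$, gives a linear map $T\colon L\to L_1(\mu)$ with $\|Tx\|_1=g(|x|)$. After multiplying $T$ by a function with values $\pm1$, we may assume that $Tx_0\geq0$. The relatively weakly open set
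\[
S=\Bigl\{z\in B\colon\int Tz\,d\mu>M-\eta\Bigr\}
\]
contains $x_0$. Since $\|Tz\|_1\leq M$ on $B$, we have
\begin{equation}\label{eq:negative}
\int(Tz)^-\,d\mu\leq\eta\qquad(z\in S).
\end{equation}

We first show that
\begin{equation}\label{eq:visible}
z\in S,\quad z\pm y\in B,\quad\|y\|\geq\delta\qquad\Longrightarrow\qquad\|Ty\|_1\geq\kappa.
\end{equation}
Let $a=(|z|-|y|)^+$. Then $a+|y|=|z|\vee|y|=\frac12(|z+y|+|z-y|)$ has norm at most $M$. If $\|Ty\|_1<\kappa$, then $\|a\|\geq g(|z|)-g(|y|)>M-2\kappa$. This contradicts \eqref{eq:monotone} and the choice of $\kappa$.

Next we construct, for $s=0,1,\dots,r$, points $z_1,\dots,z_{2^s}\in S$ such that
\begin{equation}\label{eq:min}
\int\min_iTz_i\,d\mu\leq M-\frac{s\kappa}2.
\end{equation}
For $s=0$, take $x_0$. Suppose that the points have been found for some $s<r$, and put $m=2^s$. Partition the measure space into measurable sets $\Omega_1,\dots,\Omega_m$ such that the minimum equals $Tz_i$ on $\Omega_i$. The sets
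\[
U_i=\Bigl\{z\in S\colon\int_{\Omega_i}Tz\,d\mu<\int_{\Omega_i}Tz_i\,d\mu+\frac\kappa{2m}\Bigr\}
\]
are relatively weakly open in $B$, and $z_i\in U_i$. Lemma~\ref{lemma:open} provides $z_i'\in U_i$ and $y$ with $\|y\|\geq\delta$ and $z_i'\pm y\in U_i\subseteq S$. By \eqref{eq:visible},
\[
\int\min_{i,\,\pm}T(z_i'\pm y)\,d\mu=\int\min_iTz_i'\,d\mu-\|Ty\|_1\leq\sum_{i=1}^m\int_{\Omega_i}Tz_i'\,d\mu-\kappa\leq M-\frac{(s+1)\kappa}2.
\]
So the $2m$ points $z_i'\pm y$ complete the inductive step.

For $s=r$, the right-hand side of \eqref{eq:min} is less than $-1$. However, $\min_iTz_i\geq-\sum_i(Tz_i)^-$, so by \eqref{eq:negative} the left-hand side is at least $-2^r\eta\geq-1$. This contradiction ends the proof.
\end{proof}

\section{Applications}\label{sec:applications}

Comparing Theorems~\ref{thm:cotype} and~\ref{thm:lattice}, we first obtain the following.

\begin{corollary}
The space of Theorem~\ref{thm:cotype} does not embed into any Banach lattice of finite cotype. In particular, $Y$ is not complemented in it. Moreover, admitting no equivalent norm with the SSD2P is not a three-space property.
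\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:lattice}. Both $Y$ and $X/Y$ embed into $L_1[0,1]$, and so does their direct sum. By the same theorem, none of these three spaces can be renormed to have the SSD2P.
\end{proof}

Spaces with the SSD2P and without $c_0$ are in fact plentiful.

\begin{corollary}
Every Banach space $Z$ is $1$-complemented in a space with the SSD2P which contains $c_0$ only if $Z$ does, and which has cotype $q>2$ whenever $Z$ does.
\end{corollary}

\begin{proof}
Take $Z\oplus_\infty X$, with $X$ as in Theorem~\ref{thm:cotype}. Every slice of its unit ball contains the product of a slice of $B_Z$ and a slice of $B_X$ \cite[Lemma~3.1]{LLMR}. So the SSD2P passes from $X$ to the sum, using directions of the form $(0,y)$. Having cotype $q$ and not containing $c_0$ are both stable under finite direct sums.
\end{proof}

By \cite[Theorem~6.3]{LLMR}, a separable space contains $\ell_1$ if every convex \emph{series} of slices of its unit ball meets the unit sphere. The space $c_0$ shows that finite convex combinations do not suffice \cite[Remark~6.4]{LLMR}. Theorem~\ref{thm:asplund} and the last part of Theorem~\ref{thm:renorming} show that they do not force the presence of $c_0$ either.

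\begin{corollary}
There is a Banach space with a separable dual, containing neither $c_0$ nor $\ell_1$, in which every finite convex combination of slices of the unit ball meets the unit sphere.
\end{corollary}

We close with some comments on the sharpness of the results.

\begin{remark}
{\slshape A space with the SSD2P cannot have non-trivial type.\ } Indeed, it has the SD2P, so its dual is octahedral and contains $\ell_1$ (see \cite{BLR-oct}), while non-trivial type passes to the dual. Thus Theorem~\ref{thm:cotype} has no counterpart for type.
\end{remark}

\begin{remark}
We do not know whether a space with the SSD2P can have cotype exactly $2$. Neither do we know whether finite cotype and a separable dual can be achieved in the same example.
\end{remark}

\end{document}
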